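# Necessary and Sufficient Conditions for Bounded and Almost Periodic Solvability of Quasilinear Hyperbolic Systems in a Strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kmit, Recke and Tkachenko constructed small bounded and almost periodic classical solutions of quasilinear one-dimensional hyperbolic systems, assuming smoothing boundary conditions and an exponential dichotomy. We determine exactly which linearizations make such a problem well posed for every nonlinearity. The system need not be diagonal, the boundary conditions are general two-point conditions, and the data need only be small in $C^1$. The smoothing assumption is replaced by a dissipativity condition in which each characteristic family may be read forward or backward in time. For autonomous linearizations we also find the exact condition for data small in $C^2$. It is strictly weaker, and it characterizes robustness of the $L^2$-dichotomy under perturbations of the speeds.

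## 1. Introduction

### 1.1. Problem setting

In the strip $\Pi=[0,1]\times\mathbb R$ we study the system
$$\partial_tu+A(x,t,u)\partial_xu+B(x,t,u)u=f(x,t) \tag{1.1}$$
with the boundary conditions
$$M(t,u_\partial(t))\,u_\partial(t)=h(t),\qquad u_\partial=(u(0,\cdot),u(1,\cdot)). \tag{1.2}$$
Here $A,B$ are real $n\times n$ matrices and $M$ is a real $n\times2n$ matrix. We abbreviate the problem as $\mathcal N(u)=\mathbf d$, where $\mathbf d=(f,h)$. The space $BC^k$ consists of functions with bounded continuous derivatives up to order $k$. Its norm is $\|\cdot\|_k$, and $BC=BC^0$. We always assume:

**(H)** $A,B,M$ are of class $BC^2$ when the state variable ranges over a fixed neighborhood of zero. Moreover, $a=A(\cdot,\cdot,0)=\operatorname{diag}(a_j)$, with $\inf|a_j|>0$ and $\inf|a_j-a_k|>0$ for $j\ne k$.

Put $b=B(\cdot,\cdot,0)$ and $m=M(\cdot,0)=(m^0,m^1)$, where the blocks are $n\times n$. A *nonlinearity over* $(a,b,m)$ is any triple $(A,B,M)$ that satisfies (H) and has this linearization. For a matrix function $\hat A$, write
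$$\mathcal L_{\hat A}u=(\partial_tu+\hat A\partial_xu+bu,\ mu_\partial).$$

The basic example of (1.2) is given by the reflection conditions
$$u_j(x_j,t)=\sum_kp_{jk}u_k(1-x_k,t),\qquad x_j=0\text{ if }a_j>0,\quad x_j=1\text{ if }a_j<0, \tag{1.3}$$
with constant $p_{jk}$. For (1.3) and diagonal $A$, Kmit, Recke and Tkachenko [1, Theorem 1.5] obtained a unique small classical solution for every $f$ small in $BC^2$. They assumed an exponential dichotomy in $L^2$ and a smoothing condition, called (H3) there, which says that the matrix $(|p_{jk}|)$ is nilpotent. We identify the condition that must replace it.

The characteristics $\omega_j(\xi,x,t)$ are defined by $\partial_\xi\omega_j=1/a_j(\xi,\omega_j)$ and $\omega_j(x,x,t)=t$. For $i=0,1$ set
$$c_j^i(\xi,x,t)=\exp\int_x^\xi\Big[\frac{b_{jj}}{a_j}-i\frac{\partial_ta_j}{a_j^2}\Big](\xi',\omega_j(\xi',x,t))\,d\xi'.$$
We write $c_j=c_j^0$. Note that $c^1_j=c_j\partial_t\omega_j$.

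An *orientation* is an arbitrary vector $(x_1,\dots,x_n)\in\{0,1\}^n$, not necessarily the inflow orientation used in (1.3). It defines $n\times n$ matrices $m^\pm(t)$ by
$$mu_\partial=m^+\big(u_k(x_k,\cdot)\big)_k+m^-\big(u_k(1-x_k,\cdot)\big)_k .$$
Call the orientation *regular* if $m^+(t)$ has an inverse that is bounded on $\mathbb R$. In this case put $P=(p_{jk})=-(m^+)^{-1}m^-$ and
$$(G_iz)_j(t)=\sum_kp_{jk}(t)\,c_k^i(x_k,1-x_k,t)\,z_k(\sigma_kt),\qquad \sigma_kt=\omega_k(x_k,1-x_k,t).$$
Let $|G_i|$ be the same operator with $|p_{jk}|$ in place of $p_{jk}$. Our two conditions are a Perron condition and a dissipativity condition.

**(P)** For each $f\in BC$, the problem $\mathcal L_au=(f,0)$, integrated along characteristics, has exactly one solution $u\in BC$.

**(D)** For some regular orientation, $|G_0|$ and $|G_1|$ have spectral radius less than $1$ on $BC(\mathbb R;\mathbb R^n)$.

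### 1.2. Main results

**Theorem 1.1.** *The following are equivalent.*

*(i) Conditions (P) and (D) hold.*

*(ii) There are $\eta,C>0$ with the following property. For every matrix $\hat A\in BC^1$ with $\|\hat A-a\|_1\le\eta$ and every $\mathbf d\in BC^1$, the problem $\mathcal L_{\hat A}u=\mathbf d$ has a unique solution $u\in BC^1$, and $\|u\|_i\le C\|\mathbf d\|_i$ for $i=0,1$.*

*(iii) For every nonlinearity over $(a,b,m)$ there are $\varepsilon,\delta,C>0$ with the following property. If $\|\mathbf d\|_1\le\varepsilon$, then (1.1), (1.2) has a unique classical solution $u[\mathbf d]$ with $\|u[\mathbf d]\|_1\le\delta$, and*
$$\|u[\mathbf d]\|_1\le C\|\mathbf d\|_1,\qquad \|u[\mathbf d]-u[\mathbf d']\|_0\le C\|\mathbf d-\mathbf d'\|_0 .$$

*If these statements hold and $A,B,M,f,h$ are Bohr almost periodic in $t$ uniformly in the other variables (or $T$-periodic), then so is $u[\mathbf d]$, provided $\varepsilon$ is small enough.*

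Now suppose that $a,b,m$ do not depend on $t$. The nonlinearity may still depend on $t$. For a regular orientation let $K=P\hat c$, where $\hat c=\operatorname{diag}(c_k(x_k,1-x_k))$. Let $\rho$ denote the spectral radius, let $|K|$ be the matrix of absolute values of the entries, and put
$$\rho_2(K)=\inf\{\|\Theta K\Theta^{-1}\|_{\ell^2\to\ell^2}:\Theta>0\text{ diagonal}\},\qquad \rho_0(K)=\max_{|\zeta_k|=1}\rho(K\operatorname{diag}\zeta).$$
The Perron condition will be replaced by a spectral one.

**(S)** For no real $\lambda$ does the problem $a\varphi'+(b+i\lambda)\varphi=0$, $m\varphi_\partial=0$ have a nonzero solution.

Let $X^0$ be the space of $u\in C([0,1];L^2_{\rm loc}(\mathbb R))$ with finite norm $\sup_{x,s}\|u(x,\cdot)\|_{L^2(s,s+1)}$. Let $X^k$ consist of the functions whose derivatives up to order $k$ lie in $X^0$. We use the same symbols for functions of $t$ alone.

**Theorem 1.2.** *Let $a,b,m$ be independent of $t$.*

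**1.** *The statements of Theorem 1.1 hold if and only if (S) holds and $\rho(|K|)<1$ for some regular orientation.*

**2.** *If $a,b\in C^3$, the following are equivalent.*

*(i′) Condition (S) holds, and $\rho_2(K)<1$ for some regular orientation.*

*(ii′) Statement (ii) holds with $u$ and $\mathbf d$ taken in the spaces $X^i$ instead of $BC^i$.*

*(iii′) For every $BC^3$ nonlinearity over $(a,b,m)$ there are $\varepsilon,\delta,C>0$ with the following property. If $\|\mathbf d\|_2\le\varepsilon$, then (1.1), (1.2) has a unique classical solution with $\|u[\mathbf d]\|_1\le\delta$, and*
$$\|u[\mathbf d]-u[\mathbf d']\|_{X^0}\le C\|\mathbf d-\mathbf d'\|_{X^0}. \tag{1.4}$$

*This solution inherits almost periodicity and periodicity as in Theorem 1.1.*

**3.** *If $n\le5$ and a regular orientation exists, as it does for (1.3), then Part 2 remains true with (1.4) deleted.*

**Corollary 1.3.** *Let $a,b\in C^3$ be independent of $t$, and impose (1.3). The evolution family of $\partial_tu+\alpha\partial_xu+bu=0$ has an exponential dichotomy in $L^2$ for all diagonal $\alpha(x,t)$ in some $BC^1$-neighborhood of $a$ if and only if (i′) holds.*

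Section 2 compares these results with earlier ones. Section 3 contains the linear theory. The two directions of Theorem 1.1 are proved in Sections 4 and 5, and the autonomous case is treated in Section 6.

## 2. Motivation and comments

### 2.1. Earlier work

The hypotheses of [1] imply (P) and (D), by Proposition 3.5. So Theorem 1.1 contains the main theorem of [1], and it requires one derivative less of the data.

In [2] the same authors treated nondiagonal systems without smoothing. They imposed smallness conditions on the off-diagonal part of $b$, together with contraction conditions at the levels $i=0,1,2$. They used the inflow orientation, except for space-periodic problems, where the sign of $b_{jj}$ selects the direction of integration.

Kmit and Tkachenko [3] obtained periodic solutions from three contraction conditions and robust exponential stability. They asked whether robustness has to be assumed. For (1.3) and classical solutions, Proposition 3.5 shows that neither robustness nor the condition for $i=2$ is needed. Both [2] and [3] state robustness of the dichotomy for non-smoothing boundary conditions as an open problem. Corollary 1.3 settles it for autonomous unperturbed systems with the conditions (1.3).

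Conditions on the $G_i$ also govern higher regularity [4], and examples in [2, 4] show that they cannot simply be omitted. Periodic $C^1$ solutions under dissipative boundary conditions were constructed in [6, 7].

For the inflow orientation and $b=0$, the matrix conditions above are familiar from stability theory. The inequality $\rho(|K|)<1$ is sufficient for $C^1$-stability [8], and $\rho_2(K)<1$ is sufficient for $H^2$-stability [9]. The inequality $\rho_0(K)<1$ is the Hale–Silkowski criterion for robustness under constant changes of the speeds. Coron and Nguyen [10] gave examples with $\rho_2(K)<1$ that are not $C^1$-stable. Our necessity results concern every linearization, rather than particular examples.

### 2.2. Examples

Take $n=2$, $a=\operatorname{diag}(1,-1)$, $b=0$, and the conditions (1.3) with matrix $P$.

**(a)** Let $P=\kappa\begin{pmatrix}1&1\\-1&-1\end{pmatrix}$ with $\kappa\ge\frac12$. Since $P^2=0$, all solutions of the linear problem vanish in finite time. However, $\det(I-P\operatorname{diag}\zeta)=1-\kappa\zeta_1+\kappa\zeta_2$ has a zero with $|\zeta_1|=|\zeta_2|=1$. By Section 6.4, uniqueness fails for some nonlinearity and for data arbitrarily small in $BC^2$. Thus *the theorem of [1] is false without (H3)*, even for autonomous linearizations.

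**(b)** Let $P=\kappa\begin{pmatrix}1&1\\-1&1\end{pmatrix}$ with $\frac12\le\kappa<\frac1{\sqrt2}$. Then $\rho_2(P)<1\le\rho(|P|)$, and the other orientations give $\rho(|K|)\ge1/\kappa$. So (iii′) holds and (iii) fails.

**(c)** The matrix $P=\begin{pmatrix}2&1\\1&1/2\end{pmatrix}$ has eigenvalues $0$ and $5/2$, so it is dissipative in neither time direction. Reversing only the first family gives $K=\frac12\begin{pmatrix}1&-1\\1&0\end{pmatrix}$, with $\rho(|K|)=(1+\sqrt5)/4$. Hence (iii) holds.

### 2.3. Our approach

For sufficiency we use the smoothing effect of two transversal integrations, exploited by Kmit and Recke [5]. We combine it with a regularizer from Anselone's approximation theory [11].

For necessity, we perturb the speeds so that different broken characteristics do not meet on the boundary. This is the argument showing that generic homeomorphisms generate a free group [12]. We then pass to operators on orbits, as in Antonevich's method [13]. The orbit is a tree, and invertibility on a tree forces an orientation.

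The necessity of $\rho_2(K)<1$ starts from a separation argument familiar in robust control [14]. The unitary perturbations it produces must then be imitated by small smooth changes of the speeds. We do this with a discrete form of Föllmer's drift [15].

### 2.4. Limits of the results

Unlike [2, 3], we do not treat integral or delayed boundary operators, and we do not prove $C^2$-regularity. For nonautonomous linearizations and $BC^2$-small data we obtain only sufficient conditions. For $n\ge6$ we do not know whether (1.4) can be deleted. Without it, Section 6.4 gives only the necessity of $\rho_0(K)<1$.

## 3. Robustness of the linearized problem

### 3.1. Auxiliary statements

Fix an orientation and a diagonal $\alpha\in BC^1$ with $\|\alpha-a\|_1\le\eta$, where $\eta$ is small. In this section $\omega_j,c_j^i,G_i$ are formed with $\alpha$ in place of $a$, and constants do not depend on $\alpha$. Put $D_j=\partial_t+\alpha_j\partial_x$, and let $E$ be the off-diagonal part of $b$. The solution of $D_jv+b_{jj}v=g$, $v(x_j,\cdot)=0$ is
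$$(F_jg)(x,t)=\int_{x_j}^xc_j(\xi,x,t)\,(g/\alpha_j)(\xi,\omega_j(\xi,x,t))\,d\xi .$$
For a vector $g$ put $Fg=(F_jg_j)_j$.

**Lemma 3.1.** *Let $r\in BC^1$ and $i\in\{0,1\}$.*

*(a) $\|F_jg\|_i\le C\|g\|_i$.*

*(b) If $y\in BC^1$, then $F_j(rD_jy)\in BC^1$ and $\|F_j(rD_jy)\|_i\le C\|r\|_1\|y\|_i$.*

*(c) If $k\neq j$ and $y,D_ky\in BC$, then $F_j(ry)\in BC^1$ and $\|F_j(ry)\|_1\le C\|r\|_1(\|y\|_0+\|D_ky\|_0)$.*

*Proof.* The $x$-derivative of $F_jg$ is recovered from the differential equation, so we need only treat $\partial_t$. We have
$$\partial_tF_jg=F_j^1\partial_tg+F_j'g. \tag{3.1}$$
Here $F_j^1$ is $F_j$ with $c_j^1$ in place of $c_j$, and $F_j'$ is an integral along the same characteristic with a bounded continuous kernel. This proves (a).

Along the characteristic, $D_jy/\alpha_j=dy/d\xi$. Integration by parts therefore expresses $F_j(rD_jy)$ and $F_j^1(rD_jy)$ through $y$ alone, and bounds them by $C\|r\|_1\|y\|_0$. For $y$ smooth in $t$, assertions (b) and (c) now follow from (3.1) and the identities
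$$\partial_t(rD_jy)=rD_j\partial_ty+\partial_tr\,D_jy+r\,\partial_t\alpha_j\,\partial_xy,\qquad 
\partial_ty=\frac{\alpha_kD_jy-\alpha_jD_ky}{\alpha_k-\alpha_j}. \tag{3.2}$$
For general $y$ in (b), mollify $y$ in $t$. In (c), represent $y$ through $y(0,\cdot)$ and $D_ky$, and mollify these two functions in $t$. The resulting formulas for the derivative use only a bounded time interval, so they pass to locally uniform limits. ∎

For the rest of the section, assume that (D) holds for the chosen orientation.

**Lemma 3.2.** *The decoupled problem $D_ju_j+b_{jj}u_j=0$, $mu_\partial=h$ has a unique solution $u=\mathcal Ch\in BC$, and $\|\mathcal Ch\|_i\le C\|h\|_i$ for $i=0,1$.*

*Proof.* With $z_k=u_k(x_k,\cdot)$ the problem reads $z=G_0z+(m^+)^{-1}h$. Let $\mathbf 1=(1,\dots,1)$. The norm of $|G_i|^l$ equals $\||G_i|^l\mathbf 1\|_0$. Each component of $|G_i|^l\mathbf 1$ is a finite sum of products of coefficients evaluated along $l$ consecutive characteristics. By (H), for fixed $l$ this norm is continuous at $\alpha=a$ with respect to $\|\alpha-a\|_1$. So for small $\eta$ there is $\theta<1$ with
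$$\|G_i^l\|\le\||G_i|^l\|\le C\theta^l\qquad(i=0,1,\ l\ge0). \tag{3.3}$$
Further, $(G_0z)'=G_1z'+Wz$ with $W$ bounded on $BC$. Hence
$$(G_0^lz)'=G_1^lz'+\sum_{s<l}G_1^sWG_0^{l-1-s}z,$$
and the Neumann series converges in both operator norms. ∎

For the same reason, (3.3) remains true if $\partial_t\alpha_j/\alpha_j$ is replaced by $\partial_ta_j/a_j$ in $G_1$.

Set $Zy=y-\mathcal C(my_\partial)$ and $N=N_\alpha=-ZFE$. The decoupled problem with right-hand sides $(g,h)$ has the unique solution $\mathcal Ch+ZFg$. Therefore $\mathcal L_\alpha u=(f,h)$ is equivalent to
$$(I-N)u=\mathcal Ch+ZFf. \tag{3.4}$$

**Lemma 3.3.** *We have*
$$\|Nu\|_i\le C\|u\|_i,\qquad \|N^2u\|_1\le C\|u\|_0,\qquad \|(N_\alpha-N_a)u\|_0\le C\eta\|u\|_1.$$

*Proof.* The first bound follows from Lemmas 3.1(a) and 3.2. The function $y=Nu$ satisfies $D_ky_k=-b_{kk}y_k-(Eu)_k$, so Lemma 3.1(c) applies to $FEy$. This gives the second bound. Finally, $y=N_au$ solves the decoupled problem for $\alpha$ with right-hand side $-Eu+(\alpha-a)\partial_xy$. Thus $N_au-N_\alpha u=ZF((\alpha-a)\partial_xy)$. ∎

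**Lemma 3.4.** *The following are equivalent: condition (P); invertibility of $I-N_a$ on $BC$; unique solvability of $\mathcal L_au=(f,0)$ in $BC^1$ for each $f\in BC^1$.*

*Proof.* Write $N=N_a$. An element of the kernel of $I-N$ satisfies $u=N^2u\in BC^1$, so the three uniqueness statements agree. The substitution $u=y+Ny+N^2y+v$ turns $(I-N)u=y$ into $\mathcal L_av=(-EN^2y,0)$, whose right-hand side is in $BC^1$. So either solvability statement gives surjectivity. The converse implications follow from (3.4) and
$$(I-N)^{-1}=I+N+N^2(I-N)^{-1}. \tag{3.5}$$
∎

### 3.2. Robustness theorem

We prove that (i) implies (ii), together with the estimate
$$\|u\|_0\le C\|\mathcal L_{\hat A}u\|_0\qquad\text{for all }u\in BC^1. \tag{3.6}$$

*Step 1. Diagonal perturbations.* By Lemmas 3.3, 3.4 and formula (3.5), we have on $BC$
$$(I-N_\alpha)\big[I+N_\alpha+(I-N_a)^{-1}N_\alpha^2\big]=I+(N_a-N_\alpha)(I-N_a)^{-1}N_\alpha^2=I+O(\eta).$$
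So $I-N_\alpha$ has a uniformly bounded right inverse. If $u=N_\alpha u$, then $\|u\|_1\le C\|u\|_0$ and $(I-N_a)u=(N_\alpha-N_a)u$. Hence $\|u\|_0\le C\eta\|u\|_0$, and $u=0$. Thus $(I-N_\alpha)^{-1}$ is uniformly bounded on $BC$, and on $BC^1$ by (3.5).

*Step 2. General perturbations.* Since the eigenvalues of $a$ are uniformly separated, $\hat A=q^{-1}\alpha q$ with $\alpha$ diagonal. Here $q$ and $\alpha$ are smooth functions of the matrix $\hat A$, and $\|q-I\|_1+\|\alpha-a\|_1\le C\eta$. Multiply the system by $q$. For $u\in BC^1$, the problem becomes
$$u=(I-N_\alpha)^{-1}\big(\mathcal Ch+ZF(qf)-ZFRu\big),$$
where $(Ru)_j=\sum_k(q-I)_{jk}D_ju_k+((q-I)bu)_j$. Lemma 3.1 gives $\|FRu\|_i\le C\eta\|u\|_i$. The contraction principle in $BC^1$ yields the solution, and absorbing the last term yields all the estimates. ∎

### 3.3. Verification of the Perron condition

**Proposition 3.5.** *For the conditions (1.3), both (P) and (D) hold in each of the following cases.*

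*(a) The matrix $(|p_{jk}|)$ is nilpotent, and the linearization has an exponential dichotomy in $L^2$.*

*(b) Condition (D) holds for the inflow orientation, and the linearization is exponentially stable in $L^2$.*

*Proof.* In case (a) we have $|G_i|^n=0$, so (D) holds. We check the last condition of Lemma 3.4. Uniqueness holds in both cases, because a dichotomy excludes nonzero bounded trajectories.

Let $f\in BC^1$. In case (a), Green's formula gives a solution bounded in $L^2$. By the smoothing estimate [1, Theorem 3.5], it is $C^1$, and its $C^1$-norm at time $t$ is controlled by $\|f\|_1$ and its $L^2$-norm a fixed time earlier. So it lies in $BC^1$.

In case (b), first suppose that $f$ vanishes in the distant past, and take the classical solution that vanishes there. For the inflow orientation all our operators are causal. Hence $u=N^2u+(I+N)ZFf$ gives $\|u\|_1\le C(\|u\|_0+\|f\|_1)$, with the norms of $u$ taken over $t\le T$ and $C$ independent of $T$. Stability and the inequality $\|u\|_0\le\mu\|u\|_1+C_\mu\sup_t\|u(\cdot,t)\|_{L^2}$ now give $\|u\|_1\le C\|f\|_1$. For general $f$, cut off and apply the Arzelà–Ascoli theorem. The limit is a bounded continuous solution, and it is in $BC^1$ by the same identity. ∎

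## 4. Proof of Theorem 1.1: sufficiency

### 4.1. Bounded solutions

Assume (i). Write $\mathcal N(u)=\mathcal L_{A(u)}u+\mathcal Q(u)$, where
$$\mathcal Q(u)=\big((B(u)-b)u,\ (M(u_\partial)-m)u_\partial\big).$$
For $u,\tilde u$ in the ball of radius $\delta$ in $BC^1$,
$$\|A(u)-a\|_1\le C\delta,\qquad\|\mathcal Q(u)\|_1\le C\delta\|u\|_1,\qquad\|\mathcal Q(u)-\mathcal Q(\tilde u)\|_0\le C\delta\|u-\tilde u\|_0 .$$
Consequently $\mathcal L_{A(u)}(u-\tilde u)$ differs from $\mathcal N(u)-\mathcal N(\tilde u)$ by at most $C\delta\|u-\tilde u\|_0$. For small $\delta$, (3.6) gives
$$\|u-\tilde u\|_0\le C\|\mathcal N(u)-\mathcal N(\tilde u)\|_0. \tag{4.1}$$
This proves uniqueness and Lipschitz dependence.

To prove existence, set $u^0=0$ and solve
$$\mathcal L_{A(u^l)}u^{l+1}=\mathbf d-\mathcal Q(u^l). \tag{4.2}$$
By (ii), $\|u^{l+1}\|_1\le C_1\|\mathbf d\|_1+\frac12\|u^l\|_1$ with $C_1\ge1$. With $\varepsilon=\delta/(2C_1)$ we get $\|u^l\|_1\le2C_1\|\mathbf d\|_1\le\delta$ for all $l$. By (3.6), $\|u^{l+1}-u^l\|_0\le C\delta\|u^l-u^{l-1}\|_0$, so $u^l$ converges uniformly. The following claim completes the proof of (iii).

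*Claim. The gradients $\nabla u^l$ converge locally uniformly.*

For a bounded sequence $y=(y^l)$ of continuous functions, set
$$\operatorname{osc}y=\sup_{p}\ \limsup_{l,l'\to\infty;\ p',p''\to p}|y^l(p')-y^{l'}(p'')| .$$
This seminorm vanishes exactly on locally uniformly convergent sequences. It satisfies $\operatorname{osc}(y\tilde y)\le\sup|y|\operatorname{osc}\tilde y+\sup|\tilde y|\operatorname{osc}y$. It does not increase under a locally uniformly convergent sequence of continuous substitutions.

Write $\varphi=u^l$, $u=u^{l+1}$ and $\hat A=A(\varphi)=q^{-1}\alpha q$. Let $g$ be the first component of $\mathbf d-\mathcal Q(\varphi)$. Put
$$w=q\partial_tu+eu,\qquad e_{jj}=0,\quad e_{jk}=\frac{a_kb_{jk}}{a_k-a_j}\ \ (k\ne j),\qquad\beta_j=b_{jj}-\frac{\partial_ta_j}{a_j}.$$
Differentiation of (4.2) in $t$ gives
$$D_j(q\partial_tu)_j=\sum_k(D_jq_{jk})\partial_tu_k+\big[q(\partial_tg-\partial_t\hat A\,\partial_xu-b\partial_tu-\partial_tb\,u)\big]_j .$$
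This holds in distributions. Since the right-hand side is continuous, it also holds along characteristics. In $D_jw_j$ substitute $\partial_xu=\hat A^{-1}(g-bu-\partial_tu)$. For $\varphi=0$, the terms containing $\partial_tu$ add up to
$$\frac{\partial_ta_j}{a_j}\partial_tu_j-\sum_kb_{jk}\partial_tu_k+\sum_{k\ne j}e_{jk}\Big(1-\frac{a_j}{a_k}\Big)\partial_tu_k=-\beta_j\partial_tu_j .$$
Differentiating the boundary condition as well, we obtain
$$D_jw_j+\beta_jw_j=\Phi_j,\qquad mw_\partial=\Psi. \tag{4.3}$$
Here $\Phi,\Psi$ are polynomials of degree at most two in $\nabla\varphi,\nabla u$. Their coefficients are bounded and converge uniformly as $l\to\infty$. The coefficients of the linear terms are $O(\delta)$. For $\nabla u$ this follows from the cancellation above and (H). For $\nabla\varphi$ it holds because each such coefficient is $O(|\varphi|+|u|+|g|)$. Since the gradients are also $O(\delta)$,
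$$\operatorname{osc}\Phi+\operatorname{osc}\Psi\le C\delta\operatorname{osc}(\nabla u^l).$$

Solve (4.3) by the formula $w=\mathcal C\Psi+ZF\Phi$, with $\beta_j$ in place of $b_{jj}$. This is permitted by the remark after Lemma 3.2. The speeds converge uniformly and are uniformly Lipschitz, so all characteristics and kernels converge. By Fatou's lemma, $F$ multiplies osc by at most $C$. By (3.3), the $s$-th term of the Neumann series multiplies it by at most $C\theta^s$. Therefore
$$\operatorname{osc}(\nabla u^l)\le C\operatorname{osc}w\le C\delta\operatorname{osc}(\nabla u^l),$$
and the claim follows for small $\delta$. ∎

### 4.2. Almost periodic and periodic solutions

Let $\tau$ be a common $\mu$-almost period of $A,B,M,f,h$. For each $\mu>0$ these numbers are relatively dense. The translate $u_\tau=u(\cdot,\cdot+\tau)$ satisfies $\|\mathcal N(u_\tau)-\mathbf d\|_0\le C\mu$. By (4.1), $\|u_\tau-u\|_0\le C\mu$. In the periodic case take $\tau=T$ and $\mu=0$. ∎

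## 5. Proof of Theorem 1.1: necessity

### 5.1. Reduction to linear problems

A single nonlinearity can contain a whole sequence of perturbed linear problems.

**Lemma 5.1.** *Let $s\in\{2,3\}$ and $a,b,m\in BC^s$. For $\nu\ge1$, let $\tilde a^\nu,\tilde b^\nu$ be diagonal, vanish for $x\notin[\frac13,\frac23]$, and have $BC^s$-norms at most $4^{-4\nu}$. Let $\mathcal L^\nu$ be the linear operator with coefficients $a+\tilde a^\nu$, $b+\tilde b^\nu$, $m$. Then there are a $BC^s$ nonlinearity over $(a,b,m)$, with $A$ diagonal and $M=m$, and functions $U^\nu$ such that $U^\nu_\partial=0$, $\|U^\nu\|_1+\|\mathcal N(U^\nu)\|_2\le C4^{-\nu}$, and*
$$\mathcal N(U^\nu+v)=\mathcal N(U^\nu)+\mathcal L^\nu v\qquad\text{whenever }\|v\|_0\le4^{-\nu-1}.$$

*Proof.* Take $\chi\in C_c^\infty(\frac12,2)$ equal to $1$ on $[\frac34,\frac54]$, and $\vartheta\in C_c^\infty(0,1)$ equal to $1$ on $[\frac13,\frac23]$. Set
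$$A=a+\sum_\nu\chi(4^\nu u_1)\tilde a^\nu,\qquad B=b+\sum_\nu\chi(4^\nu u_1)\tilde b^\nu,\qquad U^\nu=(4^{-\nu}\vartheta(x),0,\dots,0).$$
The series converge in $BC^s$. Along $U^\nu+v$ their sums are $a+\tilde a^\nu$ and $b+\tilde b^\nu$. ∎

Assume (ii) or (iii), and take $s=2$, $\tilde b^\nu=0$. We claim that for large $\nu$ and every $\mathbf d\in BC^1$, the problem $\mathcal L^\nu v=\mathbf d$ has a unique solution in $BC^1$, and
$$\|v\|_i\le C\|\mathbf d\|_i\quad(i=0,1),\qquad C\text{ independent of }\nu. \tag{5.1}$$
Under (ii) this is immediate. Under (iii), with its constant $C$, rescale so that $\|\mathbf d\|_1=4^{-\nu-1}/C$. Put $v=u[\mathcal N(U^\nu)+\mathbf d]-U^\nu$. Since $U^\nu=u[\mathcal N(U^\nu)]$, we have $\|v\|_0\le C\|\mathbf d\|_0\le4^{-\nu-1}$. Hence $\mathcal L^\nu v=\mathbf d$, and also $\|v\|_1\le C'4^{-\nu}\le C''\|\mathbf d\|_1$. A nonzero element of the kernel, rescaled and added to $U^\nu$, would contradict uniqueness in (iii).

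*Remark.* For (1.3), it is enough to assume (ii) or (iii) for $h=0$. Indeed, let $\chi_j(x_j)=1$ and $\chi_j(1-x_j)=0$, and put $v_j=\chi_j(x)h_j(\omega_j(x_j,x,t))$. Then $mv_\partial=h$ and $\|v\|_i+\|\mathcal L^\nu v\|_i\le C\|h\|_i$. The same lifting works in $X^i$.

### 5.2. Passage to a tree

Let $\Gamma$ be the free group on $s_1,\dots,s_n$, with identity $1$ and word length $|\gamma|$. It acts on $\mathbb R$ by $s_kt=\omega_k(1,0,t)$. In its Cayley tree, the edge with label $k$ joining $\gamma$ to $s_k\gamma$ has *$0$-end* $\gamma$ and *$1$-end* $s_k\gamma$. For a given $t$, this edge represents the $k$-th characteristic from $(0,\gamma t)$ to $(1,s_k\gamma t)$. We write $\gamma_\nu$ for the action of $\gamma$ with the speeds $a+\tilde a^\nu$. Fix a sequence $t_\nu$ that has every real number as a limit point.

**Lemma 5.2.** *The $\tilde a^\nu$ can be chosen so that, for each $\nu$, the points $\gamma_\nu t_\nu$ with $|\gamma|\le\nu$ are distinct.*

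*Proof.* Add the vertices one at a time, in order of length. Suppose the old vertices have distinct times, and attach a new edge with label $k$. Its characteristic differs from those of the old edges with label $k$. Otherwise two different old vertices would have the same time. So it is disjoint from them.

Add to the $k$-th speed a small nonnegative bump near the point of the new characteristic with $x=\frac12$. This leaves all old times unchanged and moves the new one by an arbitrarily small nonzero amount. Finitely many such changes suffice. ∎

Fix these $\tilde a^\nu$. For $z:\mathbb R\to\mathbb R^n$ and $\zeta:\Gamma\to\mathbb R^n$ define
$$(\mathcal Tz)(t)=m^0(t)z(t)+m^1(t)\big(c_k(0,1,t)z_k(s_k^{-1}t)\big)_k,$$
$$(T_t\zeta)(\gamma)=m^0(\gamma t)\zeta(\gamma)+m^1(\gamma t)\big(c_k(0,1,\gamma t)\zeta_k(s_k^{-1}\gamma)\big)_k .$$
We regard $\zeta_k(\gamma)$ as a value on the edge from $\gamma$ to $s_k\gamma$. Let $\gamma'(t)>0$ be the derivative of $t\mapsto\gamma t$.

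**Lemma 5.3.** *There is $C$ such that the following holds for every $t$.*

*(a) $T_t$ is injective on bounded functions.*

*(b) For finitely supported $y$, the equation $T_t\zeta=y$ has a solution with*
$$\sup_\gamma\frac{|\zeta(\gamma)|}{\gamma'(t)^i}\le C\sup_\gamma\frac{|y(\gamma)|}{\gamma'(t)^i}\qquad\text{for both }i=0\text{ and }i=1.$$

*Proof.* Pass to a subsequence with $t_\nu\to t$. Let $\mathcal T^\nu$ and $T^\nu$ be $\mathcal T$ and $T_{t_\nu}$ formed with $a+\tilde a^\nu$. The entries of $T^\nu$ converge to those of $T_t$, and $\gamma_\nu'(t_\nu)\to\gamma'(t)$. We use $F$ with these speeds and with all $x_k=0$.

Fix $\phi\in C_c^\infty(-1,1)$ with $|\phi|\le1=\phi(0)$, and put
$$\phi_\gamma(\tau)=\phi\big((\gamma_\nu^{-1}\tau-t_\nu)/\kappa\big).$$
For small $\kappa>0$, the functions $\phi_\gamma$ with $|\gamma|\le\nu$ have disjoint supports. Below, $\kappa\to0$ with $\nu$ fixed.

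(a) Suppose $T_t\zeta=0$ and $|\zeta|\le1$. For an integer $L$, the function $\zeta^L=(1-|\gamma|/L)_+\zeta$ satisfies $|T_t\zeta^L|\le C/L$. So $|T^\nu\zeta^L|\le2C/L$ for large $\nu$. Then $z=\sum_\gamma\zeta^L(\gamma)\phi_\gamma$ satisfies $\|\mathcal T^\nu z\|_0\le2C/L+O(\kappa)$.

Put $v^0_k=c_k(0,x,t)z_k(\omega_k(0,x,t))$. This function is supported in finitely many strips of width $O(\kappa)$, which the other families cross transversally. Hence $\|FEv^0\|_0=O(\kappa)$. The function $v=v^0-FEv^0$ has $v(0,\cdot)=z$ and
$$\mathcal L^\nu v=\big(-EFEv^0,\ \mathcal T^\nu z-m^1(FEv^0)(1,\cdot)\big)\in BC^1.$$
By (5.1), $\sup|\zeta^L|\le C'/L$. Letting $L\to\infty$ gives $\zeta=0$.

(b) Solve $\mathcal L^\nu v=(0,h)$ with $h=\kappa\sum_\gamma y(\gamma)\phi_\gamma$. By (5.1),
$$\|v\|_0\le C\kappa\sup|y|,\qquad\|v\|_1\le C\sup_\gamma|y(\gamma)|/\gamma_\nu'(t_\nu)+o(1). \tag{5.2}$$
The trace $z=v(0,\cdot)$ satisfies $\mathcal T^\nu z=h+m^1(FEv)(1,\cdot)$. By Lemma 3.1(c), the last term has $BC^1$-norm $O(\kappa)$. Define
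$$\zeta^\kappa(\gamma)=\kappa^{-1}\big[z(\gamma_\nu t_\nu)-z(\gamma_\nu(t_\nu+\kappa))\big].$$
Subtract the equations for $z$ at these two times. Since the coefficients are Lipschitz and $z=O(\kappa)$, we get $(T^\nu\zeta^\kappa)(\gamma)=y(\gamma)+O(\kappa)$ for $|\gamma|\le\nu$. Take pointwise limits along subsequences, first as $\kappa\to0$ and then as $\nu\to\infty$. The two bounds in (5.2) give the two asserted estimates. ∎

### 5.3. Construction of the orientation

*Step 1. Each edge has a direction.* Removing an edge $e$ splits the vertices into two sides $V^0,V^1$, which contain its $0$-end and its $1$-end. Call a side *open* if there is a bounded function on the edges incident to it that equals $1$ on $e$ and satisfies $T_t\zeta=0$ at all its vertices. The sides cannot both be open, since gluing would contradict Lemma 5.3(a).

Let $\delta_e$ be the indicator of $e$. Write $T_t\delta_e=y^0+y^1$, with $y^0$ and $y^1$ supported at the $0$-end and the $1$-end. Let $\zeta^0,\zeta^1$ be the bounded solutions for $y^0,y^1$. By uniqueness, $\zeta^0(e)+\zeta^1(e)=1$. If $\zeta^0(e)\ne0$, then $V^1$ is open. If $\zeta^1(e)\neq0$, then $V^0$ is open. Thus exactly one side is open, and $\zeta^0(e)\in\{0,1\}$ tells which.

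The number $\zeta^0(e)$ is continuous in $t$. Indeed, the solutions are uniformly bounded, and any pointwise limit of them is the unique bounded solution of the limit equation. So this number is constant. Right translation by $\gamma$ identifies $T_t$ with $T_{\gamma t}$. Hence the open side depends only on the label $k$ of the edge.

Define $x_k$ by declaring $V^{1-x_k}$ to be the open side. Direct each edge from its $x_k$-end towards the open side. Every vertex now has one incoming and one outgoing edge with each label.

*Step 2. The orientation is regular.* Describe the outgoing edges at $\gamma$ by $\psi_k(\gamma)=\zeta_k(\gamma)$ if $x_k=0$, and by $\psi_k(\gamma)=c_k(0,1,\gamma t)\zeta_k(s_k^{-1}\gamma)$ if $x_k=1$. In these two cases $\sigma_k=s_k^{-1}$ and $\sigma_k=s_k$, respectively. The equation $T_t\zeta=y$ becomes
$$m^+(\gamma t)\psi(\gamma)+m^-(\gamma t)\big(c_k(x_k,1-x_k,\gamma t)\psi_k(\sigma_k\gamma)\big)_k=y(\gamma). \tag{5.3}$$
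Prescribe any vector $\psi(1)=\xi$. Extend it into the open sides of the $n$ outgoing edges by solutions of the homogeneous equations, and put zero on all other edges. This is the bounded solution for the source $m^+(t)\xi$ at the vertex $1$. By Lemma 5.3, $|\xi|\le C|m^+(t)\xi|$.

*Step 3. Dissipativity.* Write (5.3) as $\psi=G\psi+\tilde y$, where $\tilde y=(m^+)^{-1}y$. Let $\tilde y$ be supported in $|\gamma|<L$. The vector $(G^L\psi)(1)$ involves only edges directed towards $1$ whose tails have length $L$. The tail side of such an edge carries no source and is not open, so $\psi$ vanishes on the edge. Hence
$$\psi(1)=\sum_{l<L}(G^l\tilde y)(1).$$

Fix $j$ and $i\in\{0,1\}$. For $l\ge1$, the number $(G^l\tilde y)_j(1)$ is a linear combination of the values $\tilde y_{k_l}(\gamma)$, where $\gamma=\sigma_{k_l}\cdots\sigma_{k_1}$. Different index sequences give different words. We may therefore choose each of these values to be $\gamma'(t)^i$ times the sign of its coefficient. Also put $\tilde y_j(1)=1$, and let all other values be zero. The identity $c_k^1=c_k\partial_t\omega_k$, the chain rule and Lemma 5.3(b) give
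$$\sum_{l<L}(|G_i|^l\mathbf 1)_j(t)=\psi_j(1)\le C,$$
with $C$ independent of $L,j,t$.

So the function $S=\sum_{l\ge0}|G_i|^l\mathbf 1$ satisfies $\mathbf 1\le S\le C\mathbf 1$ and $|G_i|S=S-\mathbf 1\le(1-1/C)S$. It follows that $\||G_i|^l\|\le C(1-1/C)^l$, which proves (D).

Finally, apply (ii) with $\hat A=a$, or (iii) to the linear problem itself. Lemma 3.4 then gives (P). Theorem 1.1 is proved. ∎

## 6. Autonomous linearizations

Here $a,b,m$ do not depend on $t$. We write $c_k=c_k(0,1)$ and $\tau_k=\int_0^1dx/a_k$.

### 6.1. The linear problem

**Lemma 6.1.** *If $\rho_2(K)<1$, then Lemmas 3.1–3.3 hold with $X^i$ in place of $BC^i$, the coefficients $\alpha,r$ still being taken in $BC^1$.*

*Proof.* The formulas in Lemma 3.1 involve only bounded continuous multipliers, integration in $\xi$, and bi-Lipschitz substitutions in $t$ with bounded displacement. These operations are bounded on $X^0$. The mollifications converge in $C([0,1];L^2_{\rm loc})$. So only the bound on $\|G_i^l\|$ needs a new proof.

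Choose $\Theta$ with $\|\Theta K\Theta^{-1}\|<1$, and use the equivalent norm
$$\sup_s\Big(\int e^{-\mu|t-s|}|\Theta z(t)|_{\ell^2}^2\,dt\Big)^{1/2}.$$
We have $G_iz=K(e_k\,z_k\circ\sigma_k)_k$, where $e_k$ and $\sigma_k'$ are $1+O(\eta)$. Hence $\|G_i\|\le\|\Theta K\Theta^{-1}\|(1+C\eta)e^{C\mu}<1$ for small $\eta,\mu$. ∎

By the one-dimensional Sobolev inequality, $X^1$ is an algebra and embeds into the bounded $\frac12$-Hölder functions on $\Pi$.

**Lemma 6.2.** *Assume (S). Suppose either that $\rho(|K|)<1$ and $Y^i=BC^i$, or that $\rho_2(K)<1$ and $Y^i=X^i$. Then $I-N_a$ is invertible on $Y^0$.*

*Proof.* For $\alpha=a$ we have $G_0=G_1$ and $|G_0|^l\mathbf 1=|K|^l\mathbf 1$. So $\rho(|K|)<1$ is condition (D), and Lemma 3.3 is available in both cases. Write $N=N_a$.

*Injectivity.* Let $\Phi(x,\lambda)$ be the fundamental matrix of the equation in (S), with $\Phi(0,\lambda)=I$. If $u=Nu$, its distributional Fourier transform in $t$ satisfies $\hat u(x,\cdot)=\Phi(x,\cdot)\hat u(0,\cdot)$ and $(m^0+m^1\Phi(1,\cdot))\hat u(0,\cdot)=0$. The last matrix is smooth and invertible by (S). So $u=0$.

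*Lower bound.* Suppose $\|u^l\|_{Y^0}=1$ and $(I-N)u^l\to0$. Then $u^l-N^2u^l\to0$, and $N^2u^l$ is bounded in $Y^1$. After translations in $t$, a subsequence of $N^2u^l$ converges locally uniformly to some $v\ne0$. The operator $N$ is a norm limit of operators that use only a bounded time interval. It therefore preserves local convergence of bounded sequences. Thus $v=Nv$, a contradiction.

*Surjectivity.* As in Lemma 3.4, it suffices to solve $\mathcal L_av=(f,0)$ for $f\in Y^1$. By (S), this is possible for finite sums $\sum e^{i\lambda t}f_\lambda(x)$. Cutoff, periodization and Fejér summation give a uniformly bounded sequence of such sums $f^l$ converging to $f$ locally uniformly. By the lower bound, their solutions $v^l$ are bounded in $Y^0$. Since $v^l=(I+N)ZFf^l+N^2v^l$, a subsequence converges locally to a solution. ∎

Clearly (P) implies (S), so Part 1 of Theorem 1.2 follows. By Lemmas 6.1 and 6.2, Section 3.2 applies unchanged in the spaces $X^i$. Hence (i′) implies (ii′), together with
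$$\|u\|_{X^0}\le C\|\mathcal L_{\hat A}u\|_{X^0}\qquad(u\in X^1). \tag{6.1}$$

### 6.2. Proof that (i′) implies (iii′)

*Claim. If $\|\hat A-a\|_1+\|\partial_t\hat A\|_{X^1}$ is small and $\mathbf d\in X^2$, then the solution of $\mathcal L_{\hat A}u=\mathbf d$ satisfies $\|u\|_{X^2}\le C\|\mathbf d\|_{X^2}$.*

The matrix $H=\partial_t\hat A\,\hat A^{-1}$ is small in the algebra $X^1$. By (ii′), the problem
$$\mathcal L_{\hat A}v=\big(Hv+\partial_tf-H(f-bu),\ h'\big)$$
has a solution with $\|v\|_{X^1}\le C\|\mathbf d\|_{X^2}$. The function $\partial_tu\in X^0$ solves the same problem in distributions.

For small $\mu>0$, put $w=e^{-\mu\sqrt{1+t^2}}(v-\partial_tu)$. Then $\mathcal L_{\hat A}w=(\tilde Hw,0)$ with $\|\tilde H\|_0$ small, and $w\in C([0,1];L^2(\mathbb R))$. Solve the equation for $\partial_xw$ and mollify in $t$. By Friedrichs' commutator lemma, the mollifications lie in $X^1$ and converge in $X^0$ together with their images under $\mathcal L_{\hat A}$. So (6.1) applies to $w$ and gives $w=0$. Thus $\partial_tu=v$, and $\partial_xu=\hat A^{-1}(f-bu-v)\in X^1$. This proves the claim.

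For a $BC^3$ nonlinearity and $\varphi$ small in $X^2$, the chain rule gives
$$\|A(\varphi)-a\|_{X^2}\le C\|\varphi\|_{X^2},\qquad\|\mathcal Q(\varphi)\|_{X^2}\le C\|\varphi\|_{X^2}^2 .$$
Since $\partial_ta=0$, the claim shows that the iterates (4.2) stay bounded in $X^2$ by $C\|\mathbf d\|_2$. They converge in $X^0$ by (6.1). Their gradients are uniformly Hölder, so they converge in $BC^1$ to a solution.

The derivation of (4.1) works in $X^0$ for all $u,\tilde u$ in a small ball of $BC^1$. This gives uniqueness and (1.4). Section 4.2 also applies, because a function with bounded Lipschitz constant and small $X^0$-norm is uniformly small. ∎

### 6.3. Necessity of (i′)

Give $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ the normalized Haar measure. Call $\Phi:\mathbb T^d\to\mathbb T^d$ *triangular* if
$$\Phi(y)_j=y_j+\phi_j(y_1,\dots,y_{j-1})$$
with smooth real-valued $\phi_j$. These maps preserve the measure and form a group. The next lemma says that one orbit of this group can approximate a whole Euclidean sphere.

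**Lemma 6.3.** *Given $r\in\mathbb N$ and $\epsilon>0$, there are $d$, a function $\Psi$ with $\|\Psi\|_{L^2}=1$, and a linear map $J:\mathbb R^r\to C^\infty(\mathbb T^d;\mathbb C)$ with the following properties. Each $Jv$ has mean zero. For each Euclidean unit vector $v$ there is a triangular $\Phi$ with $\|Jv-\Psi\circ\Phi\|_{L^2}\le\epsilon$.*

*Proof.* Let $\varrho(y)=1+\frac12\cos y$. For a large integer $L$, put $\Delta=L^{-1/3}$ and define probability densities on $\mathbb T^L$ by
$$R_l(y)=\prod_{j\le L}\varrho(y_j-l\Delta),\qquad l=0,\dots,r .$$
For $l\ne l'$ we have $\int\sqrt{R_lR_{l'}}\le(1-c\Delta^2)^L\to0$. Given a unit vector $v$, set
$$g=\sum_{l=1}^rv_l\sqrt{R_l},\qquad R=\sum_{l=1}^rv_l^2R_l.$$
Then $\||g|-\sqrt R\|_{L^2}^2\le\|g^2-R\|_{L^1}\to0$, uniformly in $v$.

Under $R$, the conditional density of $y_j$ given the preceding coordinates is $\sum_l\pi_{lj}\varrho(y_j-l\Delta)$. The weights $\pi_{lj}\ge0$ sum to $1$ and depend smoothly on $y_1,\dots,y_{j-1}$. Put $\phi_j=-\Delta\sum_ll\pi_{lj}$. By Taylor's formula, the conditional density equals $\varrho(y_j+\phi_j)+O(\Delta^2)$. These are two probability densities bounded below by $\frac12$, so their relative entropy is $O(\Delta^4)$.

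Let $\Phi$ be the triangular map defined by these $\phi_j$. The chain rule for relative entropy gives
$$\|\sqrt R-\sqrt{R_0\circ\Phi}\|_{L^2}^2\le\int R\log\frac{R}{R_0\circ\Phi}=O(L\Delta^4)\to0 .$$
Fix a large $L$, let $d=L+1$, and set $\Psi=e^{iy_d}\sqrt{R_0}$ and $Jv=e^{iy_d}g$. Complete $\Phi$ by a smooth real function $\phi_d$ for which $\|g-e^{i\phi_d}|g|\|_{L^2}\le\epsilon/2$. ∎

**Proposition 6.4.** *Let $a,b\in C^3$, and suppose that no regular orientation has $\rho_2(K)<1$. Then for each $\epsilon>0$ there are a diagonal $\alpha$, equal to $a$ for $x\notin[\frac13,\frac23]$, and a nonzero $v\in BC^3$ such that*
$$\|\alpha-a\|_3\le\epsilon,\qquad\|\mathcal L_\alpha v\|_{X^0}\le\epsilon\|v\|_{X^0}.$$

*Proof. Step 1. Separation.* For $y=(y^0,y^1)\in\ker m$, put $q_k(y)=(y_k^1)^2-c_k^2(y_k^0)^2$. We claim that $0$ lies in the convex hull of the compact set $\{(q_k(y))_k:y\in\ker m,\ |y|=1\}$.

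Otherwise $\sum_ke_kq_k$ is positive definite on $\ker m$ for some numbers $e_k$, which we may take to be nonzero. Set $x_k=0$ if $e_k>0$ and $x_k=1$ otherwise. Write $y_k^+=y_k^{x_k}$ and $y^-_k=y_k^{1-x_k}$. For a suitable positive diagonal $\Theta$, positivity reads
$$|\Theta\hat c\,y^+|_{\ell^2}<|\Theta y^-|_{\ell^2}\qquad\text{on }\ker m\setminus\{0\}.$$
Hence $m^+$ is invertible and $\|(\Theta\hat c)K(\Theta\hat c)^{-1}\|<1$, contrary to the assumption.

So there are $y^{(1)},\dots,y^{(r)}\in\ker m$, not all zero, with $\sum_lq_k(y^{(l)})=0$ for every $k$. Collecting their coordinates, we obtain vectors $\xi_k,\xi_k'\in\mathbb R^r$, not all zero, with
$$|\xi_k|_{\ell^2}=|\xi_k'|_{\ell^2},\qquad\sum_k\big(m^0_{jk}\xi_k+m^1_{jk}c_k\xi_k'\big)=0\quad(j\le n). \tag{6.2}$$
Below, $C$ may depend on these vectors but not on $\epsilon$.

*Step 2. Triangular maps.* By Lemma 6.3 and the group property, there are triangular maps $\Phi_k$, with shifts $\phi_{kj}$, such that
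$$\|(J\xi_k')\circ\Phi_k-J\xi_k\|_{L^2}\le C\epsilon.$$
Compose the shifts with smooth staircase functions of step $2\pi/Q$, where $Q$ is a large integer. This preserves the estimate. Place the transitions in thin intervals around levels whose preimages are null sets. Then all $\phi_{kj}$ take values in $(2\pi/Q)\mathbb Z$ outside a closed set $\Omega\subset\mathbb T^d$ of arbitrarily small measure. We require $|\Omega|^{1/2}\sup(|J\xi_k|+|J\xi_k'|)\le\epsilon$ for all $k$.

*Step 3. Realization by speeds.* Let $\Lambda\to\infty$ through multiples of $Q$. Put $\lambda_j=\Lambda^{4^j}$ and $Y(t)=(\lambda_1t,\dots,\lambda_dt)\in\mathbb T^d$. By Weyl's criterion, $Y$ becomes equidistributed on unit intervals, uniformly in their position. Define
$$\theta_k(t)=\theta_k^0+\sum_j\lambda_j^{-1}\phi_{kj}(Y(t)),$$
where $\theta_k^0\in[0,2\pi/\lambda_1)$ is chosen so that $\lambda_1(\tau_k+\theta_k^0)\in2\pi\mathbb Z$. Since $\phi_{kj}$ depends only on the first $j-1$ coordinates and $\lambda_{j-1}^3/\lambda_j\to0$, we have $\|\theta_k\|_3\to0$.

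Take a smooth $\chi$ equal to $0$ for $x\le\frac13$ and to $1$ for $x\ge\frac23$. The curves
$$t=s+\int_0^x\frac{d\xi}{a_k}+\chi(x)\theta_k(s),\qquad s\in\mathbb R,$$
foliate $\Pi$. They are the characteristics of the speed $\alpha_k$ given by $1/\alpha_k=1/a_k+\chi'(x)\theta_k(s)$, and $\|\alpha-a\|_3\to0$. The transit map is $s_kt=t+\tau_k+\theta_k(t)$.

For $l<j$, the ratio $\lambda_j/\lambda_l$ is a multiple of $Q$. For $l>j$, it tends to zero. Therefore
$$Y(s_kt)=\Phi_k(Y(t))+o(1)\qquad\text{uniformly for }Y(t)\notin\Omega.$$
Put $z_k=(J\xi_k)\circ Y$ and $\tilde z_k=(J\xi'_k)\circ Y$. Equidistribution gives $\|\tilde z_k\circ s_k-z_k\|_{X^0}\le C\epsilon+o(1)$ and $\|z\|_{X^0}\ge1/C$. By (6.2) and the linearity of $J$, we have $m^0z+m^1(c_k\tilde z_k)_k=0$. So the operator $\mathcal T$ of Section 5.2, formed with $\alpha$, satisfies
$$\|\mathcal Tz\|_{X^0}\le C\epsilon+o(1).$$

*Step 4. The coupling terms.* Define $v^0$ and $v=v^0-FEv^0$ from $z$ as in Lemma 5.3(a). The function $z_k$ is bounded uniformly in $\Lambda$, has period $2\pi/\lambda_1$, and has mean $o(1)$. Hence $z_k=W_k'+o(1)$ uniformly, with $\|W_k\|_0\to0$.

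Put $w=W_k(\omega_k(0,x,t))$, so that $D_kw=0$. By (3.2), for $j\ne k$ we have $b_{jk}v^0_k=r_{jk}D_jw+o(1)$, with $r_{jk}$ bounded in $BC^1$. Lemma 3.1(b) gives $\|FEv^0\|_0\to0$.

For large $\Lambda$ we thus have $\|\mathcal L_\alpha v\|_{X^0}\le C\epsilon$ and $\|v\|_{X^0}\ge1/C$. Take the real or imaginary part of $v$, and rename $\epsilon$. ∎

Either of (ii′) and (iii′) implies (S), by uniqueness for the linear problem. Suppose that the second half of (i′) fails. Then Proposition 6.4 contradicts (ii′) directly.

To contradict (iii′), take $\alpha^\nu,v^\nu$ for $\epsilon=4^{-4\nu}$, and apply Lemma 5.1 with $s=3$. For large $\nu$ and small $\kappa$, both $U^\nu$ and $U^\nu+\kappa v^\nu$ are small solutions with $BC^2$-small data. They violate (1.4). This proves Part 2. ∎

### 6.4. Necessity without the Lipschitz estimate

Assume (iii′) without (1.4). Condition (S) follows as before. Consider the polynomial
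$$p(\zeta)=\det\big(m^0+m^1\operatorname{diag}(c_k\zeta_k)\big).$$
Its coefficients are nonzero multiples of the determinants of the matrices $m^+$ for the various orientations. Since a regular orientation exists, $p\not\equiv0$.

*Step 1. The polynomial $p$ has no zero with all $|\zeta_k|=1$.* Suppose that $\zeta^*$ is such a zero. Choose $w\in\mathbb C^n$ so that $g(s)=p\big((\zeta_k^*e^{-sw_k})_k\big)$ is not identically zero. Take $\chi\in C_c^\infty(\frac13,\frac23)$ with integral $1$.

For large real $\lambda$, choose $\theta_k\in[0,2\pi)$ with $e^{-i\lambda\tau_k-i\theta_k}=\zeta_k^*$. For small complex $s$, replace $a_k,b_{kk}$ by $\alpha_k,\beta_k$, where
$$\frac1{\alpha_k}=\frac1{a_k}+\chi\,\frac{\theta_k+\operatorname{Im}(sw_k)}\lambda,\qquad\frac{\beta_k}{\alpha_k}=\frac{b_{kk}}{a_k}+\chi\operatorname{Re}(sw_k).$$
The fundamental matrix at $x=1$ is now $\operatorname{diag}(c_k\zeta_k^*e^{-sw_k})+O(1/\lambda)$, uniformly in $s$. To see this, factor out the diagonal part and integrate by parts once. The off-diagonal terms have phases with the nonvanishing derivatives $\lambda(1/\alpha_j-1/\alpha_k)$.

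The characteristic determinant is therefore a continuous function of $s$ that converges uniformly to $g$. By degree theory, it has a zero in any prescribed small disc about $0$, once $\lambda$ is large. So there are arbitrarily $C^3$-small perturbations with a nonzero homogeneous solution in $BC^1$. By Lemma 5.1, this contradicts uniqueness.

*Step 2. Choice of the orientation.* Since $p$ is affine in $\zeta_k$, its winding number in this variable is $0$ or $1$, independently of the other variables on the torus. Let $x_k$ be this number. Then $\det(m^++m^-\hat c\operatorname{diag}\zeta)$ has no zeros on the torus, and all its winding numbers vanish.

By the argument principle, this determinant has no zero at $s\zeta$ for $|s|\le1$ and $|\zeta_k|=1$. Hence $m^+$ is invertible and $\rho_0(K)<1$. For real $n\times n$ matrices with $n\le5$, it is known that $\rho_0=\rho_2$ [9, Proposition 3.7, due to C. Voisin]. This proves Part 3. ∎

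### 6.5. Proof of Corollary 1.3

By [16], a strongly continuous, exponentially bounded evolution family on $L^2$ has an exponential dichotomy on $\mathbb R$ if and only if each $f\in BC(\mathbb R;L^2)$ gives exactly one mild solution in $BC(\mathbb R;L^2)$.

For (1.3), these mild solutions are precisely the solutions in $X^0$. Indeed, locally in time, solutions of either kind are limits of $H^1$-solutions, by density or by Friedrichs' lemma. The energy inequalities in the $t$- and $x$-directions show that the two norms control each other, up to the norm of $f$.

Assume (i′). For $f\in BC(\mathbb R;L^2)$, Minkowski's inequality gives $Ff\in X^0$. So (3.4) is uniquely solvable in $X^0$ for every $\alpha$ near $a$, and the dichotomy follows.

Conversely, a dichotomy for $\alpha$ implies $\|v\|_{X^0}\le C_\alpha\|\mathcal L_\alpha v\|_{X^0}$ for $v\in BC^1$. This follows from Green's formula and the lifting in Section 5.1. For $\alpha=a$ it gives (S).

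Suppose that the second half of (i′) fails. Take $\alpha^\nu,v^\nu$ from Proposition 6.4, with $\epsilon\to0$. Slowly varying cutoffs make each $v^\nu$ compactly supported in time, while still $\|\mathcal L_{\alpha^\nu}v^\nu\|_{X^0}/\|v^\nu\|_{X^0}\to0$. Translate these pairs so that the supports are far apart. Then patch the $\alpha^\nu$ with $\nu\ge\nu_0$ into a single $\alpha$. For large $\nu_0$, this $\alpha$ is arbitrarily close to $a$ and violates the estimate. So it has no dichotomy. ∎
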